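\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{propo}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qq}{\mathfrak{q}}


\begin{document}

\title[Imaginary powers of Schr\"odinger operators and UMD spaces]
{A direct proof that imaginary powers of Schr\"odinger operators characterize UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betancor, Crescimbeni, Fari\~na and Rodr\'{\i}guez-Mesa proved that a Banach space $B$ is UMD exactly when the imaginary powers of $\LL=-\Delta+V$ are bounded on $L^p(\R^n,B)$, where $n\geq 3$ and $V$ lies in a reverse H\"older class. We give a short proof which compares $\LL^{i\gamma}$ directly with martingale transforms. It uses no singular integrals, no Fourier multiplier theorems and no previous knowledge of the case $V=0$. It applies in every dimension to every locally integrable $V\geq 0$, and shows that the norm of $\LL^{i\gamma}$ tends to the UMD constant of $B$ as $\gamma\to 0$.
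\end{abstract}

\maketitle

\section{Introduction}

We study the imaginary powers of the Schr\"odinger operator $\LL=-\Delta+V$ on functions with values in a complex Banach space $B$. Our aim is an elementary proof of the characterization of the UMD property obtained by Betancor, Crescimbeni, Fari\~na and Rodr\'{\i}guez-Mesa in \cite[Theorem 3]{BCFR}.

We begin with the definitions and the standard facts that we need.

Let $n\geq 1$ and $0\leq V\in L^1_{\rm loc}(\R^n)$. By $\LL$ we mean the nonnegative self-adjoint operator in $L^2(\R^n)$ associated with the closed form
\begin{equation}\label{form}
\qq(u)=\|\LL^{1/2}u\|_2^2=\int_{\R^n}\big(|\nabla u|^2+V|u|^2\big)\,dx,
\end{equation}
defined for those $u\in H^1(\R^n)$ for which the integral is finite. Since $\qq(u)=0$ forces $u=0$, the spectral measure $E_\LL$ is carried by $(0,\infty)$. By the Feynman--Kac formula (\cite[\S 6]{Si}), the operator $W_t^\LL=e^{-t\LL}$, $t>0$, has a symmetric Borel kernel lying between $0$ and the Gauss kernel. We only retain that
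\begin{equation}\label{kernel}
W_t^\LL(x,y)=W_t^\LL(y,x)\geq 0,\qquad \int_{\R^n}W_t^\LL(x,y)\,dy\leq 1.
\end{equation}

A bounded operator $T$ in $L^2(\R^n)$ acts on $L^2(\R^n)\otimes B$. For $1<p<\infty$ we put
$$
\|T\|_{p,B}=\sup\big\{\|Tf\|_{L^p(\R^n,B)}:\ f\in L^2(\R^n)\otimes B,\ \|f\|_{L^p(\R^n,B)}\leq 1\big\}.
$$
This quantity is finite precisely when $T$ extends from $(L^2\cap L^p)(\R^n)\otimes B$ to a bounded operator in $L^p(\R^n,B)$, and it is submultiplicative on such operators. Passing to almost everywhere convergent subsequences and using Fatou's lemma, we see that
\begin{equation}\label{Fatou}
\|T\|_{p,B}\leq\liminf_{k\to\infty}\|T_k\|_{p,B}\quad\mbox{if } T_k\to T \mbox{ strongly in } L^2(\R^n).
\end{equation}

For $1<p<\infty$, let $\beta_p(B)\in[0,\infty]$ be the least constant $\beta$ such that
\begin{equation}\label{umd}
\Big(\E\Big\|\sum_{j=1}^N a_jd_j\Big\|_B^p\Big)^{1/p}\leq\beta\,\Big(\E\Big\|\sum_{j=1}^N d_j\Big\|_B^p\Big)^{1/p}
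\end{equation}
for all finite $B$-valued martingale difference sequences $(d_j)$ in $L^p$ and all complex numbers with $|a_j|=1$. By convexity we may allow $|a_j|\leq 1$. It is immaterial whether $\E d_1=0$ is required, since the whole sequence can be multiplied by one independent random sign. The space $B$ is UMD when $\beta_p(B)<\infty$ for some, equivalently every, $1<p<\infty$ (\cite[\S 4.2]{HNVW1}). By the theorems of Burkholder \cite{Bu1} and Bourgain \cite{Bo}, this agrees with the definition adopted in \cite{BCFR}, namely the boundedness of the Hilbert transform in $L^p(\R,B)$.

Let $r_k(t)=\operatorname{sgn}\sin(2^k\pi t)$, $k\geq 1$, be the Rademacher functions on $[0,1)$. It is classical (\cite{Ma}, \cite[\S 4.2]{HNVW1}) that $\beta_p(B)$ does not change if (\ref{umd}) is tested only on Paley--Walsh sequences
\begin{equation}\label{PW}
d_j=r_j\,b_j(r_1,\ldots,r_{j-1}),\qquad b_j:\{-1,1\}^{j-1}\longrightarrow B.
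\end{equation}

The first result concerns multipliers of Laplace transform type.

\begin{teo}\label{upper}
Let $B$ be a UMD space, $1<p<\infty$ and $\phi\in L^\infty(0,\infty)$. If $m(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\phi(t)\,dt$, $\lambda>0$, then
$$
\|m(\LL)\|_{p,B}\leq\beta_p(B)\|\phi\|_\infty .
$$
\end{teo}

The choice $\phi(t)=t^{-i\gamma}/\Gamma(1-i\gamma)$ gives $m(\lambda)=\lambda^{i\gamma}$, so that
\begin{equation}\label{bip}
\|\LL^{i\gamma}\|_{p,B}\leq\frac{\beta_p(B)}{|\Gamma(1-i\gamma)|},\qquad\gamma\in\R.
\end{equation}

For conservative symmetric semigroups, estimates of this kind come from Rota's martingale construction \cite{Ro}; see Stein \cite[Chapter IV]{St} and, for UMD spaces, Hyt\"onen \cite{Hy1,Hy2}. We follow the short scalar argument of Trevisan \cite{Tr}, who points to Shigekawa \cite{Sh} for a related one. The authors of \cite{BCFR} note that $\{W_t^\LL\}_{t>0}$ is not conservative, and they proceed through kernel estimates and Calder\'on--Zygmund theory. One can also reach nonconservative semigroups by stochastic calculus, as Ba\~nuelos and Baudoin \cite{BB} do for scalar functions, or by the theorem of Hieber and Pr\"uss \cite{HP}, which rests on dilation, transference and the vector valued Mikhlin theorem. We simply restore the lost mass on two copies of $\R^n$ and recover $W_t^\LL$ on the odd functions. Double covers are used in a similar way for signed graphs (see \cite{BL}).

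The second result says that (\ref{bip}) is sharp for small $\gamma$, whatever the potential.

\begin{teo}\label{limit}
For every complex Banach space $B$ and every $1<p<\infty$,
$$
\lim_{\gamma\to 0,\ \gamma\neq 0}\|\LL^{i\gamma}\|_{p,B}=\beta_p(B),
$$
where both sides may be infinite.
\end{teo}

The characterization follows from these two results. In \cite{BCFR} it is proved for $n\geq 3$ and for $V$ satisfying a reverse H\"older inequality of exponent $q\geq n/2$.

\begin{teo}\label{main}
Let $n\geq 1$ and $0\leq V\in L^1_{\rm loc}(\R^n)$. For a complex Banach space $B$ the following conditions are equivalent.

(i) $B$ is UMD.

(ii) For every $1<p<\infty$, all the operators $\LL^{i\gamma}$, $\gamma\in\R$, extend boundedly to $L^p(\R^n,B)$.

(iii) For some $1<p<\infty$, all the operators $\LL^{i\gamma}$, $\gamma\in\R$, extend boundedly to $L^p(\R^n,B)$.
\end{teo}

The case $n=1$, $V=0$ is due to Guerre-Delabri\`ere \cite{GD}, whose proof transfers the problem to the torus and applies Bourgain's method \cite{Bo}. Quantitative versions for the Laplacian, which are the model for Theorem \ref{limit}, can be found in \cite{Hy1} and \cite[Corollary 10.5.2]{HNVW2}. From these works we take the idea of placing martingale differences at separated frequencies, chosen so that $\lambda^{i\gamma}$ imitates the coefficients $a_j$, and that of letting $\gamma\to 0$. A related test with Paley--Walsh martingales and separated times is applied to the Walsh and Ornstein--Uhlenbeck semigroups in \cite{vN2}.

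In \cite{BCFR} the necessity of the UMD property is reduced to Guerre-Delabri\`ere's theorem by localization, scaling and transference. Van Neerven's recent short proof for the Ornstein--Uhlenbeck operator \cite{vN1} is also a reduction to that theorem, by scaling and the Trotter--Kato theorem. Here both the reduction and the theorem are replaced by one $L^2$ estimate, Proposition \ref{eigen}, which we have not found in the literature. It says that for small $\gamma$ dyadic martingale differences are approximate eigenfunctions of $\LL^{i\gamma}$, and it is read off from (\ref{form}). The principal value representation and the weak type $(1,1)$ estimate also established in \cite{BCFR} are not needed, and we do not treat them.

Section 2 contains the proof of Theorem \ref{upper}, and Section 3 those of Theorems \ref{limit} and \ref{main}. The Appendix recalls why the sequences (\ref{PW}) suffice in (\ref{umd}). The letter $C$ stands for a finite constant whose value may vary from line to line.

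\section{Proof of Theorem \ref{upper}}

We may assume that $\|\phi\|_\infty\leq 1$. We first show that, for $h>0$ and $|a_k|\leq 1$,
\begin{equation}\label{discrete}
\|S\|_{p,B}\leq\beta_p(B),\quad\mbox{where}\quad S=\sum_{k=0}^{N-1}a_k\big(W^\LL_{kh}-W^\LL_{(k+1)h}\big)
\end{equation}
and $W_0^\LL$ is the identity.

Write $P=W^\LL_{h/2}$, and let $\kappa(x)=1-\int_{\R^n}P(x,y)\,dy\geq 0$ be the mass lost at $x$. We endow $X=\R^n\times\{-1,1\}$ with the product $\mu$ of Lebesgue measure and the uniform probability, and define
$$
QF(x,s)=\int_{\R^n}P(x,y)F(y,s)\,dy+\kappa(x)\,\frac{F(x,1)+F(x,-1)}{2},\qquad (x,s)\in X.
$$
By (\ref{kernel}), $Q$ is a positive kernel, $Q1=1$, and each of its two summands is symmetric with respect to $\mu$. Let $\E_z$ be the expectation for the Markov chain $Z_0,\ldots,Z_N$ with transition kernel $Q$ and $Z_0=z$. The symmetry of $Q$ allows us to reverse time:
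\begin{equation}\label{reverse}
\int_X\E_z\Phi(Z_0,\ldots,Z_N)\,d\mu(z)=\int_X\E_z\Phi(Z_N,\ldots,Z_0)\,d\mu(z)
\end{equation}
for every Borel function $\Phi\geq 0$. Indeed, it is enough to consider $\Phi=G_0\otimes\cdots\otimes G_N$. The left side is then $\int_X G_0\,Q(G_1\,Q(G_2\cdots QG_N))\,d\mu$, and moving each $Q$ in turn to the other factor produces the right side. In particular $\mu$ is invariant under $Q$.

Let $f\in(L^2\cap L^p)(\R^n)\otimes B$ and $F(x,s)=sf(x)$. The second summand of $Q$ vanishes on functions that are odd in $s$, so $Q^kF(x,s)=sP^kf(x)$. Put
$$
\Psi(z_0,\ldots,z_N)=\sum_{k=0}^{N-1}a_k\big(Q^kF(z_k)-Q^{k+1}F(z_{k+1})\big).
$$
For almost every $z=(x,s)$ the Markov property gives two facts. First,
$$
\E_z\Psi(Z_0,\ldots,Z_N)=\sum_{k=0}^{N-1}a_k\big(Q^{2k}F(z)-Q^{2k+2}F(z)\big)=s\,Sf(x).
$$
Second, $M_j=Q^{N-j}F(Z_j)$, $0\leq j\leq N$, is a martingale with $M_N=F(Z_N)$, and
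$$
\Psi(Z_N,\ldots,Z_0)=\sum_{j=1}^{N}a_{N-j}(M_j-M_{j-1})
$$
is one of its transforms, with coefficient $0$ for the initial term $M_0$. Using Jensen's inequality, (\ref{reverse}), (\ref{umd}) and the invariance of $\mu$, in this order, we get
\begin{align*}
\|Sf\|^p_{L^p(\R^n,B)}&\leq\int_X\E_z\|\Psi(Z_0,\ldots,Z_N)\|_B^p\,d\mu(z)\\
&=\int_X\E_z\|\Psi(Z_N,\ldots,Z_0)\|_B^p\,d\mu(z)\\
&\leq\beta_p(B)^p\int_X\E_z\|F(Z_N)\|_B^p\,d\mu(z)=\beta_p(B)^p\|f\|^p_{L^p(\R^n,B)}.
\end{align*}
This is (\ref{discrete}).

Now let $\ell\geq 1$ be an integer. Define $\phi_\ell$ as the mean value of $\phi$ on each interval $[k/\ell,(k+1)/\ell)$, $0\leq k<\ell^2$, and as $0$ on $[\ell,\infty)$. If $m_\ell(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\phi_\ell(t)\,dt$, then $m_\ell(\LL)$ is an operator of the form (\ref{discrete}) with $h=1/\ell$. We have $|\phi_\ell|\leq 1$, and $\phi_\ell\to\phi$ at the Lebesgue points of $\phi$. Hence $|m_\ell|\leq 1$ and $m_\ell\to m$ on $(0,\infty)$. By the spectral theorem $m_\ell(\LL)\to m(\LL)$ strongly in $L^2(\R^n)$, and (\ref{Fatou}) completes the proof. \qed

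\section{Proof of Theorems \ref{limit} and \ref{main}}

\subsection{Proof of Theorem \ref{limit}}

Let $I=[0,1)^n$. We regard the Rademacher functions as functions of $x\in I$ through the first coordinate $x_1$. The following scalar estimate is the only information about $\LL$ needed for the lower bound.

\begin{propo}\label{eigen}
Let $k\geq 1$ and $d=\chi_I\,r_k\,\psi(r_1,\ldots,r_{k-1})$, where $\psi$ is a scalar function with $|\psi|\leq 1$. Then
$$
\|\LL^{i\gamma}d-4^{ik\gamma}d\|_2\leq C|\gamma|^{1/3},\qquad 0<|\gamma|\leq 1,
$$
where $C$ depends only on $n$ and $V$.
\end{propo}

\begin{proof}
Put $R=2^k$. As a function of $x_1$, $d$ takes opposite constant values on the two halves of each dyadic interval of length $2/R$. Hence $d=\partial_1D$, where $D$ vanishes outside $I$ and $|D|\leq 1/R$.

Fix a smooth function $\eta\geq 0$ with integral $1$ and support in the unit ball. For $0<\delta\leq 1$ we set
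$$
\varepsilon=\delta/R,\qquad \eta_\varepsilon(x)=\varepsilon^{-n}\eta(x/\varepsilon),\qquad u=d*\eta_\varepsilon,\qquad w=D*\eta_\varepsilon .
$$
Then $u$ is smooth and supported in $[-1,2]^n$, and
$$
|u|\leq 1,\qquad|\nabla u|\leq CR/\delta,\qquad u=\partial_1w,\qquad\|w\|_2\leq 1/R.
$$
The function $d$ is locally constant outside $R+2n-1$ hyperplanes parallel to the faces of $I$, and $u=d$ at distance greater than $\varepsilon$ from them. Therefore
\begin{equation}\label{moll}
\|u-d\|_2^2\leq CR\varepsilon=C\delta .
\end{equation}

Consider the positive measure $\nu=\langle E_\LL(\cdot)u,u\rangle$ on $(0,\infty)$. We claim that
\begin{equation}\label{moments}
\int_0^\infty\lambda\,d\nu(\lambda)\leq\frac{CR^2}{\delta^2},\qquad\int_0^\infty\frac{d\nu(\lambda)}{\lambda}\leq\frac{1}{R^2}.
\end{equation}
The first integral equals $\qq(u)\leq CR^2/\delta^2+\int_{[-1,2]^n}V$, which gives the first bound because $R/\delta\geq 1$. For the second, let $\tau>0$, $v=(\LL+\tau)^{-1}u$ and $J=\int(\lambda+\tau)^{-1}d\nu(\lambda)$. Since $V\geq 0$, we have $\|\partial_1v\|_2^2\leq\qq(v)=\int\lambda(\lambda+\tau)^{-2}d\nu(\lambda)\leq J$. Thus
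$$
J=\langle u,v\rangle=-\langle w,\partial_1v\rangle\leq J^{1/2}/R.
$$
Hence $J\leq R^{-2}$, and we let $\tau\to 0^+$.

From $|e^{i\gamma t}-1|^2\leq\gamma^2t^2\leq\gamma^2(e^t+e^{-t})$, with $t=\log(\lambda/R^2)$, and (\ref{moments}) we obtain
$$
\|\LL^{i\gamma}u-R^{2i\gamma}u\|_2^2\leq\gamma^2\int_0^\infty\Big(\frac{\lambda}{R^2}+\frac{R^2}{\lambda}\Big)d\nu(\lambda)\leq\frac{C\gamma^2}{\delta^2}.
$$
As $\LL^{i\gamma}$ is unitary, (\ref{moll}) now yields $\|\LL^{i\gamma}d-R^{2i\gamma}d\|_2\leq C(\delta^{1/2}+|\gamma|/\delta)$. It remains to take $\delta=|\gamma|^{2/3}$.
\end{proof}

We turn to Theorem \ref{limit}. By (\ref{bip}) the upper limit is at most $\beta_p(B)$. Let $A$ be the lower limit, which we may suppose finite. We fix a Paley--Walsh sequence $d_1,\ldots,d_N$ as in (\ref{PW}) and numbers $a_1,\ldots,a_N$ of modulus one, and we prove (\ref{umd}) with $\beta=A$. Below, $C$ may depend on these data but not on $\gamma$.

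Let $0<|\gamma|\leq 1$. As $k$ increases, the point $4^{ik\gamma}$ runs around the unit circle in arcs of length $|\gamma|\log 4<2|\gamma|$. We can therefore choose integers $1\leq k_1<\cdots<k_N$, depending on $\gamma$, such that
$$
|4^{ik_j\gamma}-a_j|\leq|\gamma|,\qquad j=1,\ldots,N.
$$
We define
$$
d_j^\gamma=\chi_I\,r_{k_j}\,b_j(r_{k_1},\ldots,r_{k_{j-1}}),\qquad f_\gamma=\sum_{j=1}^Nd_j^\gamma,\qquad g_\gamma=\sum_{j=1}^Na_jd_j^\gamma .
$$
The functions $r_{k_1},\ldots,r_{k_N}$ are independent random signs on $I$. So, for every $\gamma$, the functions $f_\gamma$ and $g_\gamma$ have on $I$ the distributions of $\sum d_j$ and $\sum a_jd_j$, respectively. In particular $\|g_\gamma\|_B\leq K$ almost everywhere, with $K$ independent of $\gamma$.

Splitting according to the value $\sigma\in\{-1,1\}^{j-1}$ of $(r_{k_1},\ldots,r_{k_{j-1}})$, we write $d_j^\gamma$ as a sum of the fixed vectors $b_j(\sigma)$, each multiplied by a function to which Proposition \ref{eigen} applies with $k=k_j$. Together with the choice of the $k_j$, this gives
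$$
\|\LL^{i\gamma}f_\gamma-g_\gamma\|_{L^2(\R^n,B)}\leq C|\gamma|^{1/3}.
$$
The functions $e_\gamma=\min\{K,\|\LL^{i\gamma}f_\gamma-g_\gamma\|_B\}$ are uniformly bounded and tend to $0$ in $L^2(I)$ as $\gamma\to 0$, hence also in $L^p(I)$. Since $\|g_\gamma\|_B\leq\|\LL^{i\gamma}f_\gamma\|_B+e_\gamma$ almost everywhere,
$$
\Big(\E\Big\|\sum_{j=1}^Na_jd_j\Big\|_B^p\Big)^{1/p}\leq\|\LL^{i\gamma}\|_{p,B}\Big(\E\Big\|\sum_{j=1}^Nd_j\Big\|_B^p\Big)^{1/p}+\|e_\gamma\|_{L^p(I)}.
$$
We let $\gamma\to 0$ along a sequence on which $\|\LL^{i\gamma}\|_{p,B}\to A$, and conclude that $\beta_p(B)\leq A$. \qed

\subsection{Proof of Theorem \ref{main}}

Estimate (\ref{bip}) shows that (i) implies (ii), and (ii) obviously implies (iii).

Assume that (iii) holds with exponent $p$. The group $\{\LL^{i\gamma}\}_{\gamma\in\R}$ is strongly continuous in $L^2(\R^n)$, so by (\ref{Fatou}) the sets
$$
\{\gamma\in\R:\ \|\LL^{i\gamma}\|_{p,B}\leq M\},\qquad M=1,2,\ldots,
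$$
are closed. They cover $\R$, and by Baire's theorem one of them contains a neighbourhood of some point $\gamma_0$. For that $M$ and all small $\gamma$,
$$
\|\LL^{i\gamma}\|_{p,B}\leq\|\LL^{i(\gamma_0+\gamma)}\|_{p,B}\,\|\LL^{-i\gamma_0}\|_{p,B}\leq M\|\LL^{-i\gamma_0}\|_{p,B}<\infty .
$$
Theorem \ref{limit} gives $\beta_p(B)<\infty$, which is (i). \qed

\section{Appendix}

The reduction to Paley--Walsh sequences goes back to Maurey \cite{Ma}. Since we have used it with complex coefficients and with no loss in the constant, we recall its proof by Burkholder's method (see \cite{Bu2}).

\begin{proof}
Suppose that (\ref{umd}) holds with $\beta<\infty$ for the sequences (\ref{PW}). For $x,y\in B$ put
$$
U(x,y)=\sup\E\Big(\Big\|y+\sum_ja_jd_j\Big\|_B^p-\beta^p\Big\|x+\sum_jd_j\Big\|_B^p\Big),
$$
the supremum being over all finite sequences (\ref{PW}) and all $|a_j|=1$. Then $U(0,0)\leq 0$ and $U(x,y)\geq\|y\|_B^p-\beta^p\|x\|_B^p$.

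Let $z\in B$ and $|a|=1$. Two Paley--Walsh sequences, with their coefficients, can be spliced into one. We start with $r_1z$ and coefficient $a$, continue with the first sequence multiplied by $\chi_{\{r_1=1\}}$, and end with the second multiplied by $\chi_{\{r_1=-1\}}$, using new Rademacher functions for each. It follows that
$$
2U(x,y)\geq U(x+z,y+az)+U(x-z,y-az).
$$
Thus $z\mapsto U(x+z,y+az)$ is midpoint concave and bounded below on bounded sets. It is therefore either finite and concave, or identically $+\infty$.

Let $(d_j)_{j=1}^N$ be a martingale difference sequence of simple functions with $\E d_1=0$, and let $f_j$ and $g_j$ be the partial sums of $\sum d_j$ and $\sum a_jd_j$, with $f_0=g_0=0$. Jensen's inequality, applied conditionally on $d_1,\ldots,d_{j-1}$, gives $\E U(f_j,g_j)\leq\E U(f_{j-1},g_{j-1})$. Hence
$$
\E\|g_N\|_B^p-\beta^p\,\E\|f_N\|_B^p\leq\E U(f_N,g_N)\leq U(0,0)\leq 0 .
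$$
For a general sequence, adapted to a filtration $(\mathcal{F}_j)$, choose simple $\mathcal{F}_j$-measurable functions $s_j$ close to $d_j$ in $L^p$. The functions $\E(d_j\,|\,s_1,\ldots,s_j)$ are simple martingale differences, at $L^p$-distance at most $2\|d_j-s_j\|_p$ from $d_j$, and (\ref{umd}) follows in the limit.
\end{proof}

\end{document}
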